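# The optimal Berry–Esseen rate for distance covariance in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Shen proved a non-null central limit theorem for the sample distance covariance with Kolmogorov error $(n\wedge p\wedge q)^{-1/6}$, and asked for the optimal rate. Under weaker assumptions we show that the optimal exponent is $1$. For Gaussian data, and for the whole model when $p$ and $q$ are polynomially related, the error is $O(1/n+1/\sqrt{pq})$. This is sharp when $p\asymp q$ or $n\gtrsim\sqrt{pq}$. We also prove the power formula for the distance correlation test, with the same error, for every joint law with a bounded Poincaré constant and nondegenerate marginal covariances.

## 1. Setting and results

Let $W_i=(X_i,Y_i)$, $1\le i\le n$, $n\ge4$, be independent copies of a centered vector $W=(X,Y)\in\mathbb R^p\times\mathbb R^q$ with covariance $\Sigma$. Primes on random vectors denote independent copies. Put
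$$d_X(x,x')=\sqrt p\,f_X\big(|x-x'|^2/p\big),\qquad f_X(u)=\int_0^\infty(1-e^{-tu})\,\nu_X(dt),$$
and define $d_Y$ likewise. Fix $M\ge2$. We treat two cases.

- **(E)** $f_X=f_Y=\sqrt{\cdot}$, that is, $\nu(dt)=t^{-3/2}dt/(2\sqrt\pi)$. This is ordinary distance covariance.
- **(K)** $\nu_X,\nu_Y$ are probability measures giving mass at least $1/M$ to $[1/M,M]$. This includes the Gaussian and Laplace kernels with bandwidths of order $\sqrt p$ and $\sqrt q$.

Let
$$U(x,x')=-d_X(x,x')+\mathbb Ed_X(x,X)+\mathbb Ed_X(X,x')-\mathbb Ed_X(X,X'),$$
define $V$ likewise from $d_Y$, and write $U_{ij}=U(X_i,X_j)$, $V_{ij}=V(Y_i,Y_j)$. Set
$$\theta=\mathbb EU_{12}V_{12}=\mathrm{dCov}^2(X,Y),\qquad \sigma_X=\mathbb EU_{12}^2,\qquad\sigma_Y=\mathbb EV_{12}^2 .$$
The sample distance covariance is $T=\frac1{n(n-3)}\sum_{i\ne j}U^*_{ij}V^*_{ij}$, where $*$ is Székely–Rizzo U-centering. Equivalently [HS, Propositions 2.1 and F.1],
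$$T=\text{the average of }\ U_{ij}V_{ij}-2U_{ij}V_{il}+U_{ij}V_{lm}\ \text{ over distinct }i,j,l,m.\tag{1.1}$$
Let $T_X,T_Y\ge0$ be the same statistic for $(X,X)$ and $(Y,Y)$. With $d_K$ the Kolmogorov distance, write
$$\Delta=d_K\Big(\frac{T-\theta}{\sqrt{\operatorname{Var}T}},\mathcal N(0,1)\Big),\qquad \delta=\frac1{\sqrt{pq}},\qquad\varepsilon=\frac1n+\frac1{\sqrt{pq}},\qquad\beta=\|\Sigma_{XY}\|_F .$$

We use two classes of laws.

- $\mathcal P(M)$: $\operatorname{Var}F(W)\le M\,\mathbb E|\nabla F(W)|^2$ for all $C^1$ functions $F$, and $\Sigma_X,\Sigma_Y\succeq M^{-1}I$.
- $\mathcal I(M)$: $W=\Sigma^{1/2}Z$, the spectrum of $\Sigma$ lies in $[1/M,M]$, and $Z$ has independent standardized coordinates with Poincaré constants at most $M$.

By tensorization, $\mathcal I(M)\subset\mathcal P(M^2)$. By the recent proof of the KLS conjecture [BKL], every log-concave law with spectrum in $[1/M,M]$ lies in $\mathcal P(CM)$. Our proofs do not use that result.

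### Previous results

Han and Shen [HS, Theorem 2.2] proved $\Delta\lesssim(n\wedge p\wedge q)^{-1/6}$ on the subclass of $\mathcal I(M)$ where the $Z_i$ are identically distributed, symmetric, and satisfy a density condition. Their Theorem 3.1 gives the power formula on that subclass with error $(n\wedge p\wedge q)^{-1/7}$. I know of no better non-null rates. They ask for the optimal rate (Remark 2.4), and for power, mean and variance formulas for general laws (Problems 5.1 and 5.2).

Under independence, Gao, Fan, Lv and Shao [GFLS] obtained $n^{-1/5}+(pq)^{-1/5}$. Fourth-moment bounds for degenerate U-statistics [PS, D], and the bound applied to distance correlation by Liu, Shao and Shi [LSS], give at best $n^{-1/2}+(pq)^{-1/2}$ here. These null results need only finitely many moments. Bentkus and Götze [BG] obtained error $O(1/n)$ for a fixed kernel with a non-Gaussian limit. Their constants depend on kernel eigenvalues, which tend to zero in our setting.

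### New results

Constants depend only on $M$ and the indicated parameters.

**Theorem 1 (upper bound).** For every law in $\mathcal I(M)$ and every $N$,
$$\Delta\le C_N\Big(\frac1n+\frac1{\sqrt{pq}}+\frac1{(p\wedge q)^N}\Big).$$
The last term can be omitted if $n\le pq$ or if $W$ is Gaussian. In particular, $\Delta\le C/(n\wedge p\wedge q)$ always.

**Theorem 2 (lower bound).** There are $c,n_0>0$ with the following property. Suppose $n\wedge p\wedge q\ge n_0$, and either $p\vee q\le M(p\wedge q)$ or $n\ge\sqrt{pq}/M$. Then some Gaussian law in $\mathcal I(2)$ has $\Delta\ge c\varepsilon$.

Below, derivatives of $f_X$ are evaluated at $2\operatorname{tr}\Sigma_X/p$, and those of $f_Y$ at $2\operatorname{tr}\Sigma_Y/q$. Put
$$Q=4f_X'f_Y'\,X^\top\Sigma_{XY}Y+4\beta^2\big(f_X''f_Y'|X|^2/p+f_X'f_Y''|Y|^2/q\big).$$

**Theorem 3 (general laws).** The following hold for every law in $\mathcal P(M)$ and all $n,p,q$.

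(a) We have $\theta=\delta\,(4f_X'f_Y'\beta^2+O(1))$ and
$$\operatorname{Var}T=\frac{4\delta^2}n\big(\sqrt{\operatorname{Var}Q}+O(1)\big)^2+\frac2{n^2}\big(\sigma_X\sigma_Y+\theta^2+O(\varepsilon)\big).$$

(b) For every $\gamma>0$, $\Delta\le C_\gamma\big(1/n+n^\gamma(1+\beta)/\sqrt{pq}\big)$.

(c) Let $\widehat Z=nT/\sqrt{2T_XT_Y}$, with $0/0=0$, and $\mu=n\theta/\sqrt{2\sigma_X\sigma_Y}=n\,\mathrm{dCor}^2(X,Y)/\sqrt2$. For $z>0$,
$$\Big|\mathbb P(|\widehat Z|>z)-\mathbb P(|\mathcal N(\mu,1)|>z)\Big|\le C_z\Big(\frac1n+\frac1{\sqrt{pq}}\Big).$$

Part (c) allows nonlinear dependence, and allows one dimension to stay fixed.

I do not know whether the last term in Theorem 1 can always be removed. Nor do I claim that $1/n$ is sharp outside the range of Theorem 2. Throughout, $\Delta$ uses the exact standard deviation, the first of the two normalizations in [HS].

**Notation.** We write $\bar F=F-\mathbb EF$. The symbol $|\cdot|$ is a Hilbert norm, and the Hilbert–Schmidt norm for tensors. We put $\|F\|_r=(\mathbb E|F|^r)^{1/r}$. The notation $F=O_*(\tau)$ means $\|F\|_r\le C_r\tau$ for every $r<\infty$. The operator $\mathbb E_i$ integrates out $W_i$, and $\mathbb E_{\mathcal B}$ integrates out $(W_i)_{i\in\mathcal B}$.

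## 2. Normal approximation of U-statistics with error $1/n$

In this section the $W_i$ are i.i.d. in an arbitrary space. A kernel is *canonical* if it has mean zero in each argument. For a canonical $f$, any set $\mathcal A$ of $j$-tuples of distinct indices, and $r\ge2$,
$$\Big\|\sum_{I\in\mathcal A}f(W_I)\Big\|_r\le C_{j,r}|\mathcal A|^{1/2}\|f\|_r .\tag{2.1}$$
To see this, group terms by their largest index, apply the Burkholder and Minkowski inequalities, and induct on $j$.

Let $I_j(f)=n^{-j/2}\sum f(W_{i_1},\dots,W_{i_j})$, summed over distinct indices. A statistic is *regular* if it equals $\sum_{j=0}^dI_j(f_j)$ with $d$ bounded and canonical $f_j=O_*(1)$. A statistic has *order* at most $d$ if it is a sum of functions of at most $d$ observations each.

Let $\|h\|_{\rm op}$ and $\|k\|_{\rm op}$ denote the $L^2\to L^2$ norms of $F\mapsto\mathbb E_1[F(W_1)h_{12}]$ and $F\mapsto\mathbb E_1[F(W_1)k_{123}]$.

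**Theorem 4.** Let $g,h,k$ be symmetric canonical kernels of orders $1,2,3$, let $R$ be centered and regular, and let
$$S=b\Big\{\sum_ig(W_i)+I_2(h)+n^{-1/2}I_3(k)+n^{-1}R\Big\},\qquad b>0,\quad\operatorname{Var}S=1 .$$
Put $v(w)=\mathbb Eh(w,W)^2$ and $\varsigma^2=\mathbb Eg^2+1/n$. Suppose $\eta\ge1/n$ and:

- (H1) $h,k=O_*(1)$, $\|h\|_2\gtrsim1$ and $\|h\|_{\rm op}\lesssim\eta$;
- (H2) $\|g\|_2\,(\|\bar v\|_2+\|k\|_{\rm op})\lesssim\eta$;
- (H3) $|\mathbb Eg^3|\lesssim\varsigma^2\eta$, and $\mathbb E|g|^r\le C_r\varsigma^2\eta^{(r-2)/2}$ for all integers $r\ge3$.

Then $d_K(S,\mathcal N(0,1))\lesssim\eta$. If also $|\mathbb ES^3|\gtrsim\eta$ and $\eta$ is small enough, then $d_K(S,\mathcal N(0,1))\gtrsim\eta$.

No Cramér condition is needed. The proof uses symmetrization and block splitting as in [BG], and Tikhomirov's differential equation method [T]. The following lemma rules out lattice behaviour by a sphere-packing argument.

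**Lemma 5.** Let $h$ be symmetric and canonical, with $\|h\|_2\gtrsim1$ and $\|h\|_4\lesssim1$. For each positive integer $N$ there are $c,C>0$ such that, if $0<|u|\le c$ and $|u|m\le c\|h\|_{\rm op}^{-2}$, then for arbitrary real functions $\ell_j$,
$$\Big|\mathbb E\exp\Big(iu\sum_{j<l\le m}h_{jl}+i\sum_{j\le m}\ell_j(W_j)\Big)\Big|\le C(|u|m)^{-N}.$$

*Proof.* We may assume $|u|m$ is large. Put $m_0=\lceil1/|u|\rceil$, $K=\lfloor m/(2m_0)\rfloor\asymp|u|m$ and $\tau=u\sqrt{m_0}$, so that $\tau^2\asymp|u|$. Choose disjoint index sets $\mathcal A_1,\dots,\mathcal A_K$ of size $m_0$, and define random functions
$$F_l(w)=m_0^{-1/2}\sum_{j\in\mathcal A_l}\big(h(W_j,w)-h(W_j',w)\big).$$
Norms of the $F_l$ are taken in $w$. For a centered function $F$ let
$$\mathfrak d(F)=\big(1-|\mathbb Ee^{i\tau F(W)}|^2\big)^{1/2}=2^{-1/2}\big\|e^{i\tau(F(W)-F(W'))}-1\big\|_2 .$$
Then $\mathfrak d$ is even and subadditive, and
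$$\mathfrak d(F)^2\ge\tau^2\|F\|_2^2-\tfrac23\tau^4\|F\|_4^4.\tag{2.2}$$
At least $m/2$ indices lie outside $\bigcup\mathcal A_l$. By Cauchy–Schwarz in those variables, the square of the quantity to be bounded is at most
$$\mathbb E\Big(1-\mathfrak d\big(\textstyle\sum_lF_l\big)^2\Big)^{m/4}.\tag{2.3}$$

The $F_l$ are i.i.d. and symmetric. They satisfy $\mathbb E\|F_l\|_2^2=2\|h\|_2^2$, $\mathbb E\|F_l\|_4^4\lesssim1$, and $\mathbb E\langle F_l,e\rangle^2\le2\|h\|_{\rm op}^2$ for unit $e$. Let $d_l$ be the $L^2$ distance from $F_l$ to the span of its predecessors. Given the predecessors, $d_l^2$ has bounded second moment and mean at least $2\|h\|_2^2-2K\|h\|_{\rm op}^2\gtrsim1$.

Call $l$ *good* if $d_l\ge c_1$ and $\|F_l\|_4\le C_1$. By the Paley–Zygmund and Markov inequalities, for suitable $c_1,C_1$ each index is good with conditional probability bounded below. So, except with probability $e^{-c'K}$, there are $K'\gtrsim K$ good indices.

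Multiplying the $F_l$ by independent random signs changes neither their joint law nor the good set. Condition on the $F_l$ and on the signs of the other indices. Call a choice of signs on the good set *bad* if the resulting sum has $\mathfrak d<c_1|\tau|/2$.

Suppose two distinct choices differ in at most $4N$ places, and let $G$ be the difference of their sums. Considering the last index where they differ gives $\|G\|_2\ge2c_1$. Also $\|G\|_4\le8NC_1$. For small $c$, (2.2) gives $\mathfrak d(G)\ge c_1|\tau|$, so the two choices cannot both be bad.

Hence the Hamming balls of radius $2N$ around bad choices are disjoint. Bad choices therefore have probability at most $\binom{K'}{2N}^{-1}\lesssim K^{-2N}$. So (2.3) is at most $e^{-c'K}+CK^{-2N}+e^{-c'|u|m}$. ∎

*Proof of Theorem 4.* We may assume $\eta$ is small. Then $nb^2\varsigma^2\asymp1$ and $b\lesssim1$. The function $a=bg$ satisfies
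$$n\mathbb E|a|^r\lesssim(b^2\eta)^{(r-2)/2}\quad(r=2,3,\dots),\qquad n|\mathbb Ea^3|\lesssim\eta.\tag{2.4}$$

**Step 1: smoothing.** Let $F$ have bounded order, let $1\le|t|\le c/\eta$, and put $\lambda=|t|\wedge\eta^{-1/20}$. We claim that
$$|\mathbb EFe^{itS}|\lesssim\|F\|_2\,\lambda^{-40}.\tag{2.5}$$
We may assume $\lambda$ is large. We will choose an index set $\mathcal B$ and a statistic $P$ of bounded order such that
$$tP=O_*(\lambda^{-1/2}),\qquad\|\mathbb E_{\mathcal B'}e^{it(S-P)}\|_4\lesssim\lambda^{-40}\quad\text{for }\mathcal B'\subset\mathcal B,\ |\mathcal B'|\asymp|\mathcal B|.\tag{2.6}$$

This suffices. By Taylor's formula we may replace $\mathbb EFe^{itS}$ by $\mathbb EGe^{it(S-P)}$, where $G=F\sum_{j<80}(itP)^j/j!$. The statistic $G$ has bounded order $d$, and $\|G\|_{4/3}\lesssim\|F\|_2$. Split $\mathcal B$ into nearly equal parts $\mathcal B_0,\dots,\mathcal B_d$. Each summand of $G$ misses some part, so $\prod_l(I-\mathbb E_{\mathcal B_l})G=0$. Expanding the product writes $G$ as a bounded sum of terms, each independent of some $\mathcal B_l$ and of $L^{4/3}$ norm at most $\|G\|_{4/3}$. Hölder's inequality and (2.6) give (2.5).

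*Case $b|t|\ge\lambda^{1/2}$.* Take $|\mathcal B|=\lfloor n\lambda^{1/2}/(b|t|)\rfloor$. Let $P$ consist of the terms of $b(n^{-1/2}I_3(k)+n^{-1}R)$ with at least two indices in $\mathcal B$. By (2.1), $tP=O_*(\lambda^{1/2}n^{-1/2})$.

As a function of the variables in $\mathcal B'$, $t(S-P)$ has the form in Lemma 5 with $u=2tb/n$. Here $|u|\lesssim c$ and $|u||\mathcal B'|\asymp\lambda^{1/2}$. The lemma with $N=80$ gives (2.6).

*Case $b|t|<\lambda^{1/2}$.* Now $b<\lambda^{-1/2}$, so $\sqrt n\|a\|_2\ge1/2$. Take $|\mathcal B|=\lfloor n/\lambda\rfloor$, and let $P$ consist of all terms of $S$ with at least two indices in $\mathcal B$. Then $tP=O_*(b|t|/\lambda)$.

Given the variables outside $\mathcal B$, we have $S-P=\text{const}+\sum_{j\in\mathcal B}\tilde a(W_j)$, where $\tilde a=a+bn^{-1/2}\pi$ is centered and $\pi=O_*(1)$ jointly in all variables. Except with probability $O(\lambda^{-160})$, the conditional $L^4$ norm of $\pi$ is at most $\lambda^{1/4}$. On that event, conditionally,
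$$n\mathbb E\tilde a^2\ge\tfrac1{16},\qquad t^2n\mathbb E\tilde a^4\lesssim t^2b^2\eta+t^2b^4\lambda/n\lesssim\lambda\eta .$$
As in (2.2), $|\mathbb Ee^{it\tilde a}|\le1-c't^2/n$. The product over $\mathcal B'$ is at most $e^{-c'\lambda}$, which gives (2.6).

**Step 2: conditional moments.** Let $S=\sum_jS_j$ be the Hoeffding decomposition. Put
$$D=(I-\mathbb E_1)S,\qquad\widehat D=(I-\mathbb E_1)\sum_jS_j/j,\qquad R_j=n\,\mathbb E_1[\widehat DD^j].$$
We claim that, for some centered function $\ell$,
$$R_1=1+\frac1n\sum_{j>1}\ell(W_j)+R_1^\circ,\qquad\|\ell\|_2\lesssim1,\qquad\|a\|_2\|\ell\|_2+\|R_1^\circ\|_2+\|R_2\|_2+\|R_3\|_2\lesssim\eta.\tag{2.7}$$

Write $a=a(W_1)$, $\xi=n^{-1/2}\sum_{j>1}h_{1j}$ and $\zeta=n^{-1}\sum_{j\ne l;\,j,l>1}k_{1jl}$. Then
$$D=a+2bn^{-1/2}\xi+3bn^{-1}\zeta+O_*(n^{-3/2}),$$
and $\widehat D$ has the same form with the coefficients $2,3$ replaced by $1$. In this step, $\approx$ means equality up to $O(\eta)$ in $L^2$. We repeatedly use (2.1), (2.4), and
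$$\|\mathbb E_1[Gh_{1j}]\|_2\le\|h\|_{\rm op}\|G\|_2\quad\text{if $G$ does not involve }W_j.\tag{2.8}$$

First,
$$R_1\approx n\mathbb Ea^2+3b\sqrt n\,\mathbb E_1[a\xi]+4b\,\mathbb E_1[a\zeta]+2b^2\mathbb E_1\xi^2+5b^2n^{-1/2}\mathbb E_1[\xi\zeta].$$
The second and third terms are $\approx0$ by (H1) and (H2). By (2.8), $\mathbb E_1\xi^2\approx n^{-1}\sum_{j>1}v(W_j)$.

In $\mathbb E_1[\xi\zeta]$, the terms with three distinct indices are $\approx0$ by (2.8). The other terms have kernel $\mathbb E_1[h_{1j}k_{1jl}]$. This is a canonical kernel plus $m(W_l)$, where $m(W_3)=\mathbb E_1\mathbb E_2[h_{12}k_{123}]$. By duality, $\|m\|_2\le\|k\|_{\rm op}\|h\|_2$. Thus $n^{-1/2}\mathbb E_1[\xi\zeta]\approx2n^{-1}\sum_{l>1}m(W_l)$. Since $\mathbb ER_1=\mathbb ES^2=1$, the claims about $R_1$ hold with $\ell=b^2(2\bar v+10m)$.

Next, $\|a\|_4^2\lesssim\eta$. So, up to $\approx$, $R_2$ is a combination with bounded coefficients of
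$$n\mathbb Ea^3,\qquad\sqrt n\,\mathbb E_1[a^2\xi],\qquad\mathbb E_1[a\xi^2],\qquad n^{-1/2}\mathbb E_1\xi^3 .$$

- The first two are $\approx0$ by (2.4) and (2.8).
- The off-diagonal part of the third is $\approx0$ by (2.8). Its diagonal part has mean $O(\|a\|_2\|\bar v\|_2)$ and standard deviation $O(n^{-1/2}\|a\|_2)$.
- In $\mathbb E_1\xi^3$, the terms with three distinct indices contribute $O(\eta)$ by (2.8). For each $j$, $\sum_{l\ne1,j}\mathbb E_1[h_{1j}^2h_{1l}]$ has norm $O(\sqrt n\,\eta)$, so the terms with two distinct indices also contribute $O(\eta)$. The diagonal contributes $O(n^{-1/2})$.

Hence $R_2\approx0$. Finally, $\|R_3\|_2\lesssim n\mathbb Ea^4+1/n\lesssim\eta$. This proves (2.7).

**Step 3: the differential equation.** Let $\chi(t)=\mathbb Ee^{itS}$, $S^{(1)}=\mathbb E_1S$ and $S^{(2)}=\mathbb E_2S^{(1)}$. By symmetry and Taylor's formula,
$$\chi'(t)=in\,\mathbb E[\widehat De^{itS}]=i\sum_{j=1}^3\frac{(it)^j}{j!}\mathbb E[R_je^{itS^{(1)}}]+O(t^4\eta^{3/2}).$$
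With $D'=S^{(1)}-S^{(2)}$, we also have
$$\mathbb Ee^{itS^{(1)}}=\chi(t)+\tfrac{t^2}2\mathbb E\big[(\mathbb E_1D^2)e^{itS^{(1)}}\big]+O(|t|^3\eta^{3/2}),$$
$$\mathbb E[\ell(W_2)e^{itS^{(1)}}]=\sum_{j=1}^2\frac{(it)^j}{j!}\mathbb E\big[\mathbb E_2(\ell(W_2)D'^j)\,e^{itS^{(2)}}\big]+O(|t|^3\eta^{3/2}).$$
The three conditional expectations here have $L^2$ norm $O(\eta)$. For $\mathbb E_2(\ell(W_2) D')$ this uses $\|\ell\|_2\|a\|_2\lesssim\eta$ and (2.8).

Consequently $e(t):=\chi'(t)+t\chi(t)$ is $O(t^4\eta^{3/2})$ plus a bounded number of terms
$$t^j\,\mathbb E[Fe^{itS^{(l)}}],\qquad1\le j\le3,\quad l\in\{1,2\}.\tag{2.9}$$
In each term, $F$ does not depend on $t$, has bounded order, and satisfies $\|F\|_2\lesssim\eta$.

Since $\|S-S^{(l)}\|_2\lesssim\eta^{1/2}$, (2.5) gives $|e(t)|\lesssim\eta|t|(1+|t|)^{-7}$ for $|t|\le\eta^{-1/20}$. From
$$\chi(t)-e^{-t^2/2}=\int_0^te^{(s^2-t^2)/2}e(s)\,ds$$
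we obtain $\int_0^{\eta^{-1/20}}|\chi(t)-e^{-t^2/2}|\,dt/t\lesssim\eta$. On $[\eta^{-1/20},c/\eta]$, (2.5) gives $|\chi|\lesssim\eta^2$. Esseen's smoothing inequality proves the upper bound.

For the lower bound, expand (2.9) at $t=0$, using $\|S^{(l)}\|_4\lesssim1$. On $[0,1]$, $e(t)$ is a quadratic polynomial plus $O(\eta t^3)$. That polynomial must be the Taylor polynomial $-\frac i2t^2\,\mathbb ES^3$. Hence
$$\operatorname{Im}\chi(t)=-t^3\,\mathbb ES^3/6+O(\eta t^4).$$
If $|\mathbb ES^3|\gtrsim\eta$, choose a fixed smooth bump $w\ge0$ supported in a small enough interval $(0,t_0)$. Then $G(x)=\int w(t)\sin(tx)\,dt$ is an odd Schwartz function, and $\eta\lesssim|\mathbb EG(S)|\le\|G'\|_{L^1}\,d_K(S,\mathcal N(0,1))$. ∎

## 3. Tensor estimates under a Poincaré inequality

From now on the law lies in $\mathcal P(M)$. For Hilbert-valued $F$ and $r\ge2$, let $[F]_r=\sup_{|e|\le1}\|\langle e,F\rangle\|_r$. A bound on $[F]$ without a subscript holds for each $r$, with a constant depending on $r$.

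Expanding in orthonormal bases gives, for Hilbert–Schmidt $L$,
$$\|LF\|_r\le|L|\,[F]_r,\qquad[F\otimes G]_r\le[F]_r\|G\|_\infty,\qquad|\mathbb EF\otimes G|\le[F]_2\|G\|_2.\tag{3.1}$$
The Poincaré inequality implies its standard $L^r$ form, $\|\bar F\|_r\le C_r\|\nabla F\|_r$. Apply this to $\langle L,F_1\otimes\dots\otimes F_j\rangle$ and use (3.1). For smooth Lipschitz maps of $W$ we get
$$\big[\overline{F_1\otimes\dots\otimes F_j}\big]\lesssim\sum_i\operatorname{Lip}(F_i)\Big[\bigotimes_{l\ne i}F_l\Big].\tag{3.2}$$
In particular $[W]+[\overline{W\otimes W}]\lesssim1$ and $\beta\lesssim\sqrt{p\wedge q}$. Also
$$\frac{|X-X'|^2}p=\frac{2\operatorname{tr}\Sigma_X}p+\frac{\rho+\rho'-2\xi}{\sqrt p},\qquad\rho=\frac{|X|^2-\operatorname{tr}\Sigma_X}{\sqrt p},\quad\xi=\frac{\langle X,X'\rangle}{\sqrt p},\tag{3.3}$$
where $\rho,\xi=O_*(1)$.

Let $A_t(x)$ be the function $\omega\mapsto\sqrt2\cos(\sqrt{2t/p}\,\langle\omega,x\rangle+\pi/4)$ in $L^2(\mathcal N(0,I_p))$. Then
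$$\langle A_t(x),A_t(x')\rangle=e^{-t|x-x'|^2/p}.$$
So $|A_t|=1$, $\operatorname{Lip}(A_t)\le\sqrt{2t/p}$, and $A_{t+s}$ can be identified isometrically with $A_t\otimes A_s$. Define $B_s(y)$ likewise, and abbreviate $A_t=A_t(X)$, $B_s=B_s(Y)$.

**Lemma 6.** Fix $N$. Put $w_p(t)=(1+t\wedge\sqrt p)^{-1}$ and $\alpha_p(t)=\sqrt{(t\wedge1)/p}\;w_p(t)^N$. For every centered smooth 1-Lipschitz Hilbert-valued map $G$ of $W$:

(i) $[A_t]+[A_t\otimes G]\lesssim w_p(t)^N$;

(ii) $[\bar A_t]+[\overline{\bar A_t\otimes G}]\lesssim\alpha_p(t)$;

(iii) $[\bar A_t\otimes B_s]\lesssim\alpha_p(t)w_q(s)^N$;

(iv) $[\overline{\bar A_t\otimes\bar B_s}]\lesssim\alpha_p(t)\alpha_q(s)$.

*Proof.* (i) By (3.1), both quantities are bounded and nonincreasing in $t$. So assume $1\le t\le\sqrt p$, in which case $\operatorname{Lip}(A_t)\lesssim t^{-1/2}$. By (3.3) and Markov's inequality, $|\mathbb EA_t|^2=\mathbb Ee^{-t|X-X'|^2/p}\lesssim t^{-2N}$.

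Applying (3.2) to $A_{t/2}\otimes A_{t/2}$ gives $[A_t]\le|\mathbb EA_t|+Ct^{-1/2}[A_{t/2}]$. Iterating $2N$ times bounds $[A_t]$. Similarly,
$$[\overline{A_t\otimes G}]\lesssim t^{-1/2}[A_{t/2}\otimes G]+[A_t].$$
Splitting off one factor $A_{t/2}$ and using (3.1),
$$|\mathbb EA_t\otimes G|\le|\mathbb EA_{t/2}|\,[G]_2+[\overline{A_{t/2}\otimes G}]_2 .$$
Hence $[A_t\otimes G]\lesssim t^{-N}+t^{-1/2}[A_{t/4}\otimes G]$, and we iterate again.

For the remaining parts, note that $N$ is arbitrary and $\sqrt{t\wedge p}\,w_p(t)\le\sqrt{t\wedge1}$. So it suffices to prove them with $t\wedge p$ in place of $t\wedge1$ in $\alpha_p$, and likewise for $\alpha_q$.

(ii) For $t\le p$, differentiate using $A_t=A_{t/2}\otimes A_{t/2}$. This gives $[\bar A_t]\lesssim\sqrt{t/p}\,[A_{t/2}]$ and $[\overline{\bar A_t\otimes G}]\lesssim\sqrt{t/p}\,[A_{t/2}\otimes G]+[\bar A_t]$. For $t>p$, use (i) and the triangle inequality.

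(iii) The left side is at most $[\bar A_t]$. It is also $\lesssim\sqrt{(t\wedge p)/p}\,w_q(s)^{2N}$: use (i) for $B_s$ if $t\le p$, and $|\bar A_t|\le2$ if $t>p$. Take the geometric mean of the two bounds.

(iv) If $t\le p$ and $s\le q$, differentiation gives the bound $\sqrt{t/p}\,[A_{t/2}\otimes\bar B_s]+\sqrt{s/q}\,[\bar A_t\otimes B_{s/2}]$, up to a constant. If $s>q$, use the bound $2[\bar A_t\otimes B_s]+2[\bar A_t]|\mathbb EB_s|$. The case $t>p$ is symmetric. In each case (i)–(iii) finish the proof. ∎

Define $\phi=p^{1/4}(\bar A_t)_{t>0}$, an element of the vector-valued space $L^2(\nu_X)$, and $\psi=q^{1/4}(\bar B_s)_{s>0}$. Then $U=\langle\phi,\phi'\rangle$ and $V=\langle\psi,\psi'\rangle$.

We have $\int(t\wedge1)\,d\nu_X\lesssim1$ and $|\phi(x)|^2\le2\mathbb Ed_X(x,X)$. Integrating Lemma 6 by Minkowski and Cauchy–Schwarz gives
$$\phi=O_*(p^{1/4}),\quad[\phi]+[\overline{\phi\otimes G}]\lesssim p^{-1/4},\quad[\overline{\phi\otimes\phi}]\lesssim p^{-1/2},\quad[\overline{\phi\otimes\psi}]\lesssim\sqrt\delta.\tag{3.4}$$
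The third bound uses the lemma for $(X,X)\in\mathcal P(2M)$. The same bounds hold with $(\phi,p)$ and $(\psi,q)$ exchanged.

## 4. The Hoeffding kernels

Assume from now on that $p\ge q$. Let $\Gamma=\mathbb E\phi\otimes\psi$, so that $\theta=|\Gamma|^2$. Put
$$g=\langle\Gamma,\overline{\phi\otimes\psi}\rangle,\qquad J_{12}=\langle\phi_1,\Gamma\psi_2\rangle,\qquad h_{12}=U_{12}V_{12}-g_1-g_2-\theta-J_{12}-J_{21}.$$
Thus $g(x,y)+\theta=\mathbb E[U(x,X)V(y,Y)]$. Let $k$ be the symmetrization of $-2(U_{12}V_{13}-J_{23})$. The kernels $g,h,k$ and $U_{12}V_{34}$ are canonical. With Av denoting averages over distinct indices, (1.1) becomes
$$T-\theta=2\operatorname{Av}g+\operatorname{Av}h+\operatorname{Av}k+\operatorname{Av}(U_{12}V_{34}).\tag{4.1}$$
So $n(T-\theta)$ has the form in braces in Theorem 4, after each kernel is multiplied by a factor $\asymp1$.

**Proposition 7.**

(a) $\theta\lesssim\sqrt{q/p}$; $\ g,J=O_*(\sqrt{\delta\theta})$; $\ U,V,h,k=O_*(1)$; $\ \|h\|_{\rm op}\lesssim\delta$; $\ \|k\|_{\rm op}\lesssim q^{-1/2}$.

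(b) $\sigma_X,\sigma_Y\asymp1$ and $\|\bar v\|_2\lesssim q^{-1/2}$.

(c) $\|h\|_2^2=\sigma_X\sigma_Y+\theta^2+O(\delta)$.

(d) $\theta+g=\delta\,\big(4f_X'f_Y'\beta^2+\bar Q+O_*(1)\big)$.

*Proof of (a).* By (3.1), $\theta\le[\phi]_2^2\|\psi\|_2^2$ and $\|U\|_r\le[\phi]_r\|\phi\|_r$. Also $\|J\|_r\le[\phi]_r[\psi]_r|\Gamma|$ and $\|\Gamma\|_{\rm op}\le[\phi]_2[\psi]_2\lesssim\sqrt\delta$. The first three claims now follow from (3.4).

The kernel $h_{12}+J_{12}+J_{21}$ is the Gram kernel of $\overline{\phi\otimes\psi}$. Therefore
$$\|h\|_{\rm op}\le[\overline{\phi\otimes\psi}]_2^2+2[\phi]_2\|\Gamma\|_{\rm op}[\psi]_2\lesssim\delta .$$

For $k$, integrate $U_{12}V_{13}-J_{23}$ against a centered $F$ with $\|F\|_2=1$. In the first variable we get $\langle\phi_2,\mathbb E[F\,\overline{\phi\otimes\psi}]\psi_3\rangle$, of norm $O(\delta)$. In the third we get an orthogonal projection of $U_{12}\langle\psi_1,\mathbb EF\psi\rangle$, of norm at most $\|U\|_4[\psi]_4[\psi]_2\lesssim q^{-1/2}$. The second variable gives $O(p^{-1/2})$ in the same way.

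*Proof of (b).* We linearize as in [ZZYS, HS]. The point $u_0=2\operatorname{tr}\Sigma_X/p$ lies in $[2/M,2M]$, and $f_X'(u_0)\asymp1$. The function $f_X$ is bounded near $0$, and its derivatives are bounded on $[1/M,\infty)$. So its Taylor remainder of order $j$ at $u_0$ is $O(|u-u_0|^{j+1})$ on all of $[0,\infty)$. With $\mathcal D$ denoting double centering, (3.3) gives
$$U=2f_X'\xi-p^{-1/2}f_X''\,\mathcal D(\rho\rho'-2\xi\rho-2\xi\rho'+2\xi^2)+O_*(1/p).\tag{4.2}$$

This proves $\sigma_X\gtrsim1$ for large $p$. For bounded $p$, use
$$\mathbb E[U\langle X,X'\rangle]=\sqrt p\int\mathbb E_{\omega\sim\mathcal N(0,2tI/p)}\big|\mathbb EXe^{i\langle\omega,X\rangle}\big|^2\nu_X(dt)\gtrsim1,$$
which holds because $|\mathbb EXe^{i\langle\omega,X\rangle}|\ge|\omega|/M-C|\omega|^2$. The same applies to $\sigma_Y$.

By (a) and (4.2), $v=(4f_X'f_Y')^2\pi-\theta^2+O_*(q^{-1/2})$, where $\pi(x,y)=\delta^2\,\mathbb E\langle x,X\rangle^2\langle y,Y\rangle^2$. Since $|\nabla\pi|\lesssim\delta^2|x||y|(|x|+|y|)=O_*(q^{-1/2})$, the Poincaré inequality gives the bound on $\bar v$.

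*Proof of (c).* By (3.1) and (3.4),
$$|\mathbb EU_{12}V_{12}J_{12}|\le\|\Gamma\|_{\rm op}\,|\mathbb E\phi\otimes\phi\otimes\psi|\,|\mathbb E\phi\otimes\psi\otimes\psi|\lesssim\sqrt\delta\cdot\frac{q^{1/4}}{p^{1/2}}\cdot\frac{p^{1/4}}{q^{1/2}}=\delta .$$
With (a), this gives $\|h\|_2^2=\mathbb EU^2V^2-\theta^2+O(\delta)$. It remains to prove
$$\mathbb EU^2V^2=\sigma_X\sigma_Y+2\theta^2+O(\delta).\tag{4.3}$$

Suppose first that $q\le p^{1/3}$. Write $\mathbb E\phi^{\otimes2}\otimes\psi^{\otimes2}=\mathbb E\phi^{\otimes2}\otimes\mathbb E\psi^{\otimes2}+\Omega$. The squared norm of the left side is $\mathbb EU^2V^2$, and that of the product term is $\sigma_X\sigma_Y$. By (3.1) and (3.4), $|\Omega|^2\lesssim q/p\le\delta$, and the cross term is $\lesssim[\overline{\phi^{\otimes2}}]_2[\overline{\psi^{\otimes2}}]_2\lesssim\delta$. Also $\theta^2\lesssim q/p\le\delta$. This proves (4.3).

Now suppose $q>p^{1/3}$. Choose bounded $c_0,\dots,c_6$ so that $\sum_jc_je^{-ju}$ agrees with $-f_X$ to order six at $u_0$; this is a Vandermonde system. Then
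$$U=\langle\tilde\phi,L_X\tilde\phi'\rangle+O_*(p^{-3}),\qquad\tilde\phi=p^{1/4}(\bar A_1,\dots,\bar A_6),\quad L_X=\operatorname{diag}(c_1,\dots,c_6).$$
The same holds for $V$, with error $q^{-3}\le\delta$.

Put $F_1=F_2=\tilde\phi$ and $F_3=F_4=\tilde\psi$. These maps are centered, with Lipschitz constants $O(p^{-1/4})$ and $O(q^{-1/4})$. Write
$$\Omega_4:=\mathbb E\,F_1\otimes F_2\otimes F_3\otimes F_4=P_1+P_2+P_3+\kappa,$$
where the $P_i$ are the products of covariances over the three pairings.

We have $\kappa=\mathbb E\,\bar\Pi\otimes F_4$. Here $\Pi$ is $F_1\otimes F_2\otimes F_3$ minus the three tensors obtained by replacing a pair of factors by its mean. The derivative of $\Pi$ is $\sum_iDF_i\otimes\overline{F_j\otimes F_l}$, where $\{i,j,l\}=\{1,2,3\}$. Two applications of the Poincaré inequality give $[\bar\Pi]_2\lesssim p^{-1/2}q^{-1/4}$. Hence $|\kappa|^2\lesssim1/p\le\delta$.

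Let $\mathbf L=L_X^{\otimes2}\otimes L_Y^{\otimes2}$. Along the $i$th pairing, $\mathbf LP_i$ is a product of two tensors of bounded norm. Its inner product with $\Omega_4-P_i$ is a covariance of two bilinear forms, and is $O(\delta)$ by (3.2). Its inner product with $P_j$, $j\ne i$, is $\lesssim\prod_l[F_l]_2\lesssim\delta$. Therefore
$$\mathbb EU^2V^2=\langle\Omega_4,\mathbf L\Omega_4\rangle+O(\delta)=\sum_i\langle P_i,\mathbf LP_i\rangle+O(\delta)=\sigma_X\sigma_Y+2\theta^2+O(\delta).$$

*Proof of (d).* This part does not use $p\ge q$. Let $\Lambda=\Sigma_{YX}\Sigma_X^{-1}$ and $Y^\perp=Y-\Lambda X$, which is uncorrelated with $X$. We first show that
$$\Gamma_0:=\mathbb EY^\perp\otimes\phi\quad\text{satisfies}\quad|\Gamma_0|\lesssim p^{-1/4}.\tag{4.4}$$

Put $c(t)=|\mathbb EY^\perp\otimes A_t|\lesssim1$ and take $\omega\sim\mathcal N(0,2tI/p)$. The Gaussian Poincaré inequality in $\omega$, followed by (3.1) and (3.2), gives
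$$c(t)^2=\mathbb E_\omega|\mathbb EY^\perp e^{i\langle\omega,X\rangle}|^2\le|\mathbb EY^\perp e^{-t|X|^2/p}|^2+\frac{2t}p\mathbb E_\omega|\mathbb EY^\perp\otimes Xe^{i\langle\omega,X\rangle}|^2\lesssim\frac tp .$$
Expanding $A_{2t}=(\bar A_t+\mathbb EA_t)^{\otimes2}$ and using Lemma 6(ii) gives
$$c(2t)\le Cp^{-1/2}+2|\mathbb EA_t|\,c(t).$$
For large $t$ and $p$ we have $|\mathbb EA_t|\le1/4$. Hence $c(t)^2\lesssim(t\wedge1)/p$ in all cases, and integration proves (4.4).

Let $u(x)=\mathbb E[X'U(x,X')]$. By (3.1) and (3.2),
$$|\mathbb E\rho X|+|\mathbb E\rho X^{\otimes2}|\lesssim1,\qquad|\mathbb EX^{\otimes3}|\lesssim\sqrt p .$$
Multiply (4.2) by $X'$ and integrate over $X'$. After centering in $X$, the terms $\xi\rho'$ and $\xi^2$ give $O_*(p^{-1/2})$ by these bounds. Thus
$$\sqrt p\,u(X)=2(f_X'+f_X''\rho/\sqrt p)\,\Sigma_XX-f_X''\rho\,\mathbb E[\rho X]+O_*(p^{-1/2}).$$
For $G\in\{Y,Y^\perp\}$ we have $\Lambda^\top G=O_*(\beta)$ and $[\Lambda^\top G]\lesssim1$. Therefore
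$$\sqrt p\,\langle\Lambda^\top G,u(X)\rangle=2(f_X'+f_X''\rho/\sqrt p)\,X^\top\Sigma_{XY}G+O_*(1).\tag{4.5}$$
Here $X^\top\Sigma_{XY}G$ has mean $\beta^2$ or $0$ respectively, and fluctuation $O_*(\beta)$.

Let $\mathbb E'$ integrate over $W'$. Then
$$\mathbb E'[\langle Y,Y'\rangle U]=\langle\Lambda^\top Y,u(X)\rangle+\langle Y\otimes\phi,\Gamma_0\rangle .$$
The last term has fluctuation $O_*(p^{-1/2})$ by (3.4) and (4.4). Its mean is $|\Gamma_0|^2+\mathbb E\langle\Lambda^\top Y^\perp,u(X)\rangle$, which is $O(p^{-1/2})$ by (4.4) and (4.5). So
$$\sqrt p\,\mathbb E'[\langle Y,Y'\rangle U]=2f_X'X^\top\Sigma_{XY}Y+2f_X''\beta^2\rho/\sqrt p+O_*(1).\tag{4.6}$$

Let $U^\circ,V^\circ$ be the leading terms in (4.2) and its analogue for $Y$. Since $(U-U^\circ)(V-V^\circ)=O_*(\delta)$,
$$\theta+g=\mathbb E'[UV^\circ]+\mathbb E'[U^\circ V]-\mathbb E'[U^\circ V^\circ]+O_*(\delta).$$
Insert (4.6) and its analogue with $X$ and $Y$ exchanged. ∎

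## 5. Proof of Theorem 3

Part (a) follows from the orthogonal decomposition (4.1) and Proposition 7.

In the remaining upper bounds we may assume $\varepsilon$ is small. Proposition 7 then gives (H1) and (H2) for every $\eta\ge\varepsilon$, because
$$\|g\|_2\,q^{-1/2}\lesssim(\delta\theta/q)^{1/2}\lesssim\delta .$$
Only (H3) remains. Suppose $g=O_*(\tau)$ and $\eta\le1$. Splitting at $|g|=\eta$ gives, for $s\ge r$,
$$\mathbb E|g|^r\le\eta^{r-2}\mathbb Eg^2+C_s\eta^r(\tau/\eta)^s.$$
Hence
$$\text{(H3) holds if }\ \eta^2(\tau/\eta)^s\le C_s\varsigma^2\ \text{ for all sufficiently large }s.\tag{5.1}$$
Part (b) follows with $\tau=(1+\beta)\delta$ and $\eta=1/n+n^\gamma\tau$.

For (c), we first note that products of regular statistics are regular. In $I_j(f)I_l(f')$, take the Hoeffding decomposition of the terms with $o$ shared indices. Only shared variables can be integrated out with a nonzero result. Integrating out $i\le o$ of them leaves a canonical sum of order $j+l-o-i$, with coefficient at most $n^{i-(j+l)/2}\le n^{-(j+l-o-i)/2}$.

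For $x,y\ge-1$,
$$\sqrt{(1+x)(1+y)}=1+\tfrac{x+y}2-\tfrac{(x-y)^2}8+O(|x|^3+|y|^3).$$
Applying (4.1) to $(X,X)$ and $(Y,Y)$ therefore gives
$$\sqrt{\frac{T_XT_Y}{\sigma_X\sigma_Y}}=1+\frac1n\sum_i\ell(W_i)+\frac Rn+O_*(n^{-3/2}),$$
with $\ell=O_*(1)$ centered and $R$ regular. For a fixed real $z$, put
$$\Xi=\frac{nT}{\sqrt{2\sigma_X\sigma_Y}}-z\Big(1+\frac1n\sum_i\ell(W_i)+\frac Rn\Big).$$
Outside an event of probability $O(1/n)$, both $\{\widehat Z\le z\}$ and $\{\widehat Z<z\}$ lie between $\{\Xi\le-1/n\}$ and $\{\Xi\le1/n\}$.

The statistic $\bar\Xi$ has the form in braces in Theorem 4, with linear kernel
$$g_*=\sqrt{2/(\sigma_X\sigma_Y)}\,g-z\ell/n,\qquad\sqrt n\,g_*=O_*\big(\sqrt{\varepsilon(1+\mu)}\big).$$
Conditions (H1) and (H2) still hold with $\eta=\varepsilon$. By Proposition 7(c),
$$\mathbb E\Xi=\mu-z+O(1/n),\qquad\operatorname{Var}\Xi=1+O(\varepsilon(1+\mu)).$$

If $\mu\le\varepsilon^{-1/3}$, then $\sqrt n\,g_*=O_*(\varepsilon^{1/3})$, so (H3) holds. Theorem 4 gives
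$$\mathbb P(\Xi\le\pm1/n)=\Phi\big((z-\mu)/\sqrt{\operatorname{Var}\Xi}\big)+O(\varepsilon)=\Phi(z-\mu)+O(\varepsilon).$$
In the last step, the decay of the normal density absorbs the factor $1+\mu$.

If $\mu>\varepsilon^{-1/3}$, then $\|\bar\Xi\|_6\lesssim\sqrt\mu$ by (2.1). So $\mathbb P(\Xi\le1/n)\lesssim\mu^{-3}\le\varepsilon$, and also $\Phi(z-\mu)\lesssim\varepsilon$. Applying these estimates at $z$ and $-z$ proves (c). ∎

## 6. Proof of Theorem 1

We must verify (H3). Standardized laws on $\mathbb R$ with Poincaré constant at most $M$ form a weakly compact set, on which all moments are continuous. None of them has finite support. Hence $\operatorname{Var}Z_i^2\gtrsim1$, and $\mathbb EP'(Z_i)^2\le C_d\operatorname{Var}P(Z_i)$ for polynomials of degree at most $d$.

For a multivariate polynomial of degree at most $d$, the Hoeffding decomposition in the $Z_i$ gives $\sum_i\mathbb E\operatorname{Var}_{Z_i}P\le d\operatorname{Var}P$. Summing the univariate inequality and iterating,
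$$\|\nabla^jP(W)\|_2\le C_d\|\overline{P(W)}\|_2\qquad(j\ge1).\tag{6.1}$$

**Large $\beta$.** Write $Q=Z^\top HZ$ with $H$ symmetric. The spectral assumption gives $|H|\asymp\beta$ and $\|H\|_{\rm op}\lesssim1$. So $\bar Q=O_*(\beta)$ and
$$\operatorname{Var}Q=\sum_iH_{ii}^2\operatorname{Var}Z_i^2+2\sum_{i\ne j}H_{ij}^2\asymp\beta^2 .$$
Let $H_0$ be the off-diagonal part of $H$. The moment $\mathbb E\bar Q^3$ is a combination of $\operatorname{tr}H_0^3$ and the sums
$$\sum_{i\ne j}H_{ij}^3,\qquad\sum_{i\ne j}H_{ii}H_{ij}^2,\qquad\sum_{i\ne j}H_{ii}H_{ij}H_{jj},\qquad\sum_iH_{ii}^3,$$
with bounded weights that factor over the indices. Each is $O(\|H\|_{\rm op}|H|^2)=O(\beta^2)$.

By Proposition 7(d), there is $\beta_0$ such that for $\beta\ge\beta_0$,
$$\|g\|_r\lesssim\delta\beta\lesssim\|g\|_2,\qquad|\mathbb Eg^3|\lesssim\delta^3\beta^2 .$$
Since $\delta\beta\lesssim\sqrt\delta$, (H3) holds with $\eta=\varepsilon$.

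**Bounded $\beta$.** Now let $\beta\le\beta_0$. Then $\vartheta:=\theta/\delta\lesssim1$ and $g=O_*(\delta\sqrt\vartheta)$. If $n\le pq$, then $\varepsilon^2\lesssim1/n$, and (5.1) applies with $\eta=\varepsilon$. If $n>pq$, then $\varepsilon\asymp\delta$, and (5.1) applies with $\eta=\varepsilon$ provided
$$\|g\|_2\gtrsim\delta\vartheta^{K}\quad\text{for some constant }K.\tag{6.2}$$

Write $\Sigma^{1/2}=\begin{pmatrix}H_1&\Theta\\\Theta^\top&H_2\end{pmatrix}$. Then $\Sigma_{XY}=H_1\Theta+\Theta H_2$ with $H_i\succeq M^{-1/2}I$. Taking the inner product with $\Theta$ shows that $|\Theta|\lesssim\beta$. Split $Z=(Z_{(1)},Z_{(2)})$ accordingly and put
$$\widetilde W=(\widetilde X,\widetilde Y)=\big(H_1Z_{(1)}+\Theta Z'_{(2)},\ \Theta^\top Z'_{(1)}+H_2Z_{(2)}\big).$$
This vector has law $P_X\otimes P_Y$. Also $\widetilde W-W=O_*(\beta)$ and $\mathbb Eg(\widetilde W)=-\theta$.

**Gaussian data.** Let $L$ be the density of the law of $\widetilde W$ with respect to that of $W$. Let $\lambda$ range over the numbers $1\pm\varrho_j$, where $\varrho_j$ are the canonical correlations. Then $\lambda\ge M^{-2}$ and $\sum\varrho_j^2\lesssim\beta^2$. For small $c>0$,
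$$\mathbb EL(W)^{1+c}=\prod_\lambda\lambda^{c/2}(1+c-c/\lambda)^{-1/2}\le e^{C\beta^2}.$$
By Hölder's inequality and interpolation, $\theta\lesssim\|g\|_{1+1/c}\lesssim\|g\|_2^{c'}\delta^{1-c'}$ for some $c'>0$. This is (6.2).

**General data.** We claim that for every $N$,
$$\theta\lesssim\|g\|_2+\delta q^{-N}.\tag{6.3}$$
Let $\phi_0,\psi_0$ be the parts of $\phi,\psi$ with $t,s\le q^{1/4}$. Put $F(x,y)=\langle\Gamma,\phi_0(x)\otimes\psi_0(y)\rangle$. Then $\mathbb EF(\widetilde W)=0$, and Lemma 6(iv) gives $\|g-\overline{F(W)}\|_2\lesssim\delta q^{-N}$. Moreover,
$$\theta-\mathbb EF(W)=\sqrt{pq}\iint_{t\vee s>q^{1/4}}|\mathbb E\bar A_t\otimes\bar B_s|^2\,d\nu_X\,d\nu_Y\lesssim\delta q^{-N}.$$
For the last bound, use Lemma 6(iii) when $s>q^{1/4}$. Otherwise use $|\mathbb E\bar A_t\otimes\bar B_s|\le[\bar A_t]_2\|\bar B_s\|_2\lesssim\alpha_p(t)\sqrt{s\wedge1}$.

Next we bound high derivatives of $F$. For $\omega\sim\mathcal N(0,I_p)$, Wick's formula gives $\mathbb E\langle L,\omega^{\otimes j}\rangle^2\lesssim p^{\lfloor j/2\rfloor}|L|^2$ for every $j$-tensor $L$. So, as an operator on $j$-tensors and uniformly in $x$,
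$$\|\nabla^j\phi_0(x)\|_{\rm op}^2\lesssim p^{1/2-\lceil j/2\rceil}q^{j/4}\le p^{-1/2}q^{1-j/4}\qquad(j\ge1).$$
Let $(X_u,Y_u)=W+u(\widetilde W-W)$ for $0\le u\le1$. The case $j=1$ and (3.4) give $[\phi_0(X_u)]_2^2\lesssim p^{-1/2}q$. The same bounds hold for $\psi_0$ with $p$ replaced by $q$. Hence, for a large constant $d$,
$$\sup_u\|\nabla^{d+1}F(X_u,Y_u)\|_2^2\lesssim\theta\delta\,q^{2-(d+1)/4}\lesssim(\delta q^{-N})^2 .$$

Choose a polynomial $P$ of degree at most $d$ with $\mathbb E\nabla^j(F-P)(W)=0$ for $0\le j\le d$, solving from the top degree down. Iterating the Poincaré inequality gives $\|\nabla^j(F-P)(W)\|_2\lesssim\delta q^{-N}$ for these $j$. By (6.1),
$$\|\nabla^jF(W)\|_2\lesssim\|g\|_2+\delta q^{-N}\qquad(1\le j\le d).$$
Taylor's formula from $W$ to $\widetilde W$ now bounds $|\mathbb EF(W)-\mathbb EF(\widetilde W)|$ by a constant times the same quantity. This proves (6.3).

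By (6.3), either $\|g\|_2\gtrsim\theta$, so that (6.2) holds, or $\vartheta\lesssim q^{-N}$. In the second case we show that $\|g\|_\infty\lesssim q^{-N/3}$. Then (H3) holds with $\eta=\varepsilon+q^{-N/3}$, which finishes the proof because $N$ is arbitrary.

In case (K), $|\phi|\le2p^{1/4}$ and $|\psi|\le2q^{1/4}$, so $|g|\lesssim\sqrt\vartheta$.

In case (E), $U(x,\cdot)$ and $V(y,\cdot)$ are centered and 2-Lipschitz. Thus, uniformly in $x,y$,
$$|g(x,y)+\theta|=\big|\mathbb E[U(x,X)V(y,Y)-U(x,\widetilde X)V(y,\widetilde Y)]\big|\lesssim\beta ,$$
and so $\|g\|_\infty\lesssim\beta$. Projecting $A_t$ and $B_s$ onto linear functions of $\omega$ gives, for $t,s\le1$,
$$|\mathbb E\bar A_t\otimes\bar B_s|\ge2\delta\sqrt{ts}\,\big|\operatorname{Cov}(Xe^{-t|X|^2/p},\,Ye^{-s|Y|^2/q})\big|\ge2\delta\sqrt{ts}\,\big(\beta-C(t+s)\big).$$
The second inequality uses (3.1) and $[X\otimes Y]_2\lesssim1+\beta\lesssim1$. Integrating over $t,s\le c\beta$ gives $\theta\gtrsim\delta\beta^3$. Hence $\|g\|_\infty\lesssim\vartheta^{1/3}$. ∎

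## 7. Proof of Theorem 2

It suffices to show that every admissible sequence with $n,p,q\to\infty$ has a subsequence along which some Gaussian laws satisfy $\Delta\gtrsim\varepsilon$. Pass to a subsequence on which $q/p$, $f_X'(2)$ and $f_Y'(2)$ converge, and $n\delta$ converges in $[0,\infty]$.

Take $\Sigma_X=I_p$, $\Sigma_Y=I_q$ and $\Sigma_{XY}=\varrho\binom{I_q}{0}$. Choose $\varrho=1/2$ if $n\delta\to0$, and $\varrho=0$ otherwise. Sections 5 and 6 verify (H1)–(H3) with $\eta=\varepsilon$. In both cases $\operatorname{Var}T\asymp n^{-2}$, by (4.1) and Proposition 7. By Theorem 4, it is enough to prove
$$n^3\,\mathbb E(T-\theta)^3\gtrsim\varepsilon.\tag{7.1}$$

Expand the cube of (4.1) according to the pattern of equal indices. A pattern with $e$ slots and $m$ distinct indices has weight $O(n^{m-e})$. Its expectation vanishes unless every index occurs at least twice. The only patterns that can contribute with weight larger than $O(n^{-4})$ are the following.

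| Weight | Expectation |
|---|---|
| $O(n^{-2})$ | $\mathbb Eg^3$, $\ \mathbb Eg_1g_2h_{12}$ |
| $O(n^{-3})$ | $\mathbb Eg_1h_{12}^2$, $\ \mathbb Eg_3h_{12}k_{123}$ |
| $8(n-2)/(n^2(n-1)^2)$ | $\operatorname{tr}h^3=\mathbb Eh_{12}h_{23}h_{31}$ |

By Proposition 7 and Section 6, the expectations in the first row are $O(\delta^2)$, and the others are $O(\delta)$.

By (4.2) and the multivariate central limit theorem, any fixed finite family $(U_{ij},V_{ij})_{i<j}$ converges, with all moments, to i.i.d. centered Gaussian pairs $(u_{ij},v_{ij})$. These have positive variances and correlation $\varrho_*=\varrho^2\lim\sqrt{q/p}$. Also $g,J\to0$ in every $L^r$. There are finitely many patterns, so those outside the table contribute
$$\mathbb E(T^\infty-\mathbb ET^\infty)^3+o(n^{-4}),$$
where $T^\infty$ is (1.1) computed from the Gaussian array.

U-centering is the orthogonal projection of $\mathbb R^{\binom n2}$ onto the complement of the arrays $(a_i+a_j)$. Its rank is $n(n-3)/2$. So $T^\infty$ is distributed as an average of $n(n-3)/2$ independent copies of $u_{12}v_{12}$. Its third central moment is $(c_0+o(1))(6\varrho_*+2\varrho_*^3)\,n^{-4}$ with $c_0>0$.

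If $n\delta\to0$, admissibility forces $p\le Mq$ eventually, so $\varrho_*>0$. The table contributes $o(n^{-4})$, and (7.1) follows.

Otherwise $X$ and $Y$ are independent, so $g=J=0$ and $\varrho_*=0$. The operators with kernels $U$ and $V$ are positive semidefinite, with traces $O(\sqrt p)$ and $O(\sqrt q)$. By Cauchy–Schwarz,
$$\operatorname{tr}h^3=\operatorname{tr}U^3\operatorname{tr}V^3\ge\frac{\sigma_X^2\sigma_Y^2}{\operatorname{tr}U\operatorname{tr}V}\gtrsim\delta .$$
Hence $n^3\,\mathbb E(T-\theta)^3\ge c\delta-o(1/n)\gtrsim\varepsilon$. ∎
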